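\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\zero}{{\mathbf{0}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\bH}{\bar H}
\newcommand{\bA}{\bar A}

\begin{document}

\title{\textbf{A short proof of the nonequivalence of
$\mathbb{Z}_p\mathbb{Z}_{p^2}$-linear and $\mathbb{Z}_{p^s}$-linear
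generalized Hadamard codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Two families of generalized Hadamard (GH) codes over $\mathbb{Z}_p$ are
obtained by applying the Gray map to recursively constructed additive codes:
the $\mathbb{Z}_p\mathbb{Z}_{p^2}$-linear codes $H_p^{t_1,t_2}$ and the
$\mathbb{Z}_{p^s}$-linear codes $\bar H_p^{r_1,\dots,r_s}$.  Using derived
codes and rank formulas, Bhunia recently proved that, for odd $p$, a code of
the first family is never equivalent to a code of the second.  We give a short
proof which needs only the definitions.  Each code $\bar H_p^{r_1,\dots,r_s}$
is invariant under a point reflection
$\mathbf{x}\mapsto\mathbf{w}-\mathbf{x}$, while four coordinates of
$H_p^{t_1,t_2}$ show that it has no such symmetry.  We also extend the theorem
to all nonlinear $\mathbb{Z}_p\mathbb{Z}_{p^2}$-linear GH codes having a
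coordinate over $\mathbb{Z}_p$, and we give a direct proof of Bhunia's
companion result for $p=2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and $s\geq1$.  Subgroups of $\Z_{p^s}^n$ and of
$\Z_p^{\alpha_1}\times\Z_{p^2}^{\alpha_2}$ are known as $\Z_{p^s}$-additive and
$\Z_p\Z_{p^2}$-additive codes.  The Gray map sends them to codes over $\Z_p$,
that is, to subsets of some $\Z_p^N$.  These images are the $\Z_{p^s}$-linear
and the $\Z_p\Z_{p^2}$-linear codes, and they need not be linear over $\Z_p$.

We write $\zero$ and $\one$ for the constant vectors with entries $0$ and $1$.
A monomial map of $\Z_p^N$ permutes the coordinates and multiplies each of them
by a nonzero scalar.  Codes $C,D\subseteq\Z_p^N$ are \emph{equivalent} when
$D=\yy+\mu(C)$ for a vector $\yy$ and a monomial map $\mu$.  The rank of $C$ is
the dimension of its span, and its kernel is
$\K(C)=\{\xx:\ \xx+C=C\}$.

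A square matrix over $\Z_p$ is a generalized Hadamard (GH) matrix when the
difference of any two distinct rows contains all the elements of $\Z_p$ equally
often.  A GH code is obtained from such a matrix, with zero first row and
column, by adding all the multiples of $\one$ to its rows.  Bhunia,
Fern\'andez-C\'ordoba and Villanueva constructed $\Z_{p^s}$-linear GH codes
$\bH_p^{r_1,\dots,r_s}$ in \cite{HadamardZps}, and $\Z_p\Z_{p^2}$-linear GH
codes $H_p^{t_1,t_2}$ in \cite{Construction}.  Following \cite{Bhunia}, we
reserve the name ``$\Z_{p^s}$-linear GH code'' for the codes
$\bH_p^{r_1,\dots,r_s}$.

For $p=2$, the two families overlap: Krotov and Villanueva \cite{KV} showed
that $H_2^{t_1,t_2}$ is equivalent to a $\Z_4$-linear code when $t_2\geq2$.
Whether a nonlinear code $H_2^{t_1,1}$ can be equivalent to a
$\Z_{2^s}$-linear Hadamard code was asked in \cite{EquivZ2s}.  For odd $p$, the
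families were separated in \cite{Construction,Classification} when $t_1\leq2$,
and when $p=3$ and the length is at most $3^8$.

Bhunia \cite{Bhunia} settled both problems.  The main theorem of that paper
says that, for odd $p$, no code $H_p^{t_1,t_2}$ is equivalent to a
$\Z_{p^s}$-linear GH code.  Its proof, the only earlier one that we know of, has
two stages.  The kernels of both families and the theory of derived codes from
\cite{FullClass} leave $\bH_p^{t_1,t_2}$ as the only candidate.  This candidate
is then excluded by computing the ranks of both codes, through polynomial
expansions of carries whose coefficients involve Bernoulli numbers.

Here we replace both stages by one invariant, namely the existence of a centre
of symmetry.  The map $u\mapsto-1-u$ complements the $p$-ary digits of $u$
without any carry, and this gives a centre to every code
$\bH_p^{r_1,\dots,r_s}$.  On the other hand, a linear map sends
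$H_p^{t_1,t_2}$ onto a subset of $\Z_p^2$ made of $p-1$ points on a line and
one point off it.  For odd $p$, such a set has no centre.  No earlier result on
these codes is used in this argument.

Complementation of digits is a familiar device when $p=2$.  It appears for
$\Z_4$ in \cite[Lemma 3]{KV}, and essentially the same identity provides a
vector in the kernel of the $\Z_{2^s}$-linear Hadamard codes in
\cite{KernelZ2s}.  For odd $p$, it gives a reflection instead of a translation,
and our observation is that this reflection separates the two families.

Section \ref{sec:prelim} contains the definitions of the codes.  The invariant
is introduced in Section \ref{sec:sym}, and the main theorem is proved in
Section \ref{sec:main}.  Section \ref{sec:binary}, which is not needed for the
main theorem, treats $p=2$.  Section \ref{sec:conclusions} closes with some
remarks.

\section{Preliminaries}\label{sec:prelim}

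Write $u\in\Z_{p^s}$ as $u=\sum_{i=0}^{s-1}u_ip^i$, with digits
$u_i\in\{0,\dots,p-1\}$.  Its image under the Gray map \cite{Carlet,GS} is the
vector $\phi_s(u)$ over $\Z_p$ with entries
\begin{equation}\label{eq:gray}
\phi_s(u)_h=u_{s-1}+\sum_{i=0}^{s-2}h_iu_i,
\qquad h=(h_0,\dots,h_{s-2})\in\Z_p^{s-1}.
\end{equation}
In particular, the entry at $h=\zero$ is the top digit $u_{s-1}$.  The map
$\Phi_s$ applies $\phi_s$ to each coordinate of $\Z_{p^s}^n$.  The map $\Phi$
on $\Z_p^{\alpha_1}\times\Z_{p^2}^{\alpha_2}$ keeps the first $\alpha_1$
coordinates and applies $\phi_2$ to the others.

For $r_1\geq1$ and $r_2,\dots,r_s\geq0$, let $\bA_p^{r_1,\dots,r_s}$ be the
matrix with one column for each element of
\begin{equation}\label{eq:columns}
\{1\}\times\Z_{p^s}^{\,r_1-1}\times(p\Z_{p^s})^{r_2}\times\cdots\times
(p^{s-1}\Z_{p^s})^{r_s}.
\end{equation}
Its first row is $\one$.  The code $\bH_p^{r_1,\dots,r_s}$ is the image under
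$\Phi_s$ of the group generated by its rows.

In the next matrices, the columns to the left of the bar are over $\Z_p$, those
to the right are over $\Z_{p^2}$, and bold symbols are constant rows.  Start
from
$$
A_p^{1,1}=\left(\begin{array}{cccc|cccc}
1&1&\cdots&1&p&p&\cdots&p\\
0&1&\cdots&p-1&1&2&\cdots&p-1
\end{array}\right).
$$
Given $t_1,t_2\geq1$, replace the current matrix $(A_1\mid A_2)$, first
$t_1-1$ times by
\begin{equation}\label{eq:step1}
\left(\begin{array}{cccc|ccccccc}
A_1&A_1&\cdots&A_1&pA_1&\cdots&pA_1&A_2&A_2&\cdots&A_2\\
\zero&\one&\cdots&\mathbf{p-1}&\one&\cdots&\mathbf{p-1}&\zero&\one&\cdots&
\mathbf{p^2-1}
\end{array}\right),
\end{equation}
and then $t_2-1$ times by
\begin{equation}\label{eq:step2}
\left(\begin{array}{cccc|cccc}
A_1&A_1&\cdots&A_1&A_2&A_2&\cdots&A_2\\
\zero&\one&\cdots&\mathbf{p-1}&\zero&p\cdot\one&\cdots&p\cdot(\mathbf{p-1})
\end{array}\right).
\end{equation}
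Call the result $A_p^{t_1,t_2}$.  The code $H_p^{t_1,t_2}$ is the image under
$\Phi$ of the group generated by its rows.

\section{Centrally symmetric codes}\label{sec:sym}

This section defines the invariant and checks it for the codes
$\bH_p^{r_1,\dots,r_s}$.

\begin{definition}\label{def:sym}
A code $C\subseteq\Z_p^N$ is \emph{centrally symmetric} if $\ww-C=C$ for some
$\ww\in\Z_p^N$.
\end{definition}

\begin{lemma}\label{lem:affine}
Let $C\subseteq\Z_p^N$ be centrally symmetric, let
$L:\Z_p^N\rightarrow\Z_p^M$ be linear, and let $\yy\in\Z_p^M$.  Then,
$D=\yy+L(C)$ is centrally symmetric.  In particular, central symmetry is
preserved by equivalence.
\end{lemma}

\begin{proof}
If $\ww-C=C$, then $2\yy+L(\ww)-D=\yy+L(\ww-C)=D$.
\end{proof}

\begin{lemma}\label{lem:centre}
Let $\C$ be a $\Z_{p^s}$-additive code containing $\one$, and let
$C=\Phi_s(\C)$.  Then, $\Phi_s(-\one)-C=C$.  In particular, every code
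$\bH_p^{r_1,\dots,r_s}$ is centrally symmetric.
\end{lemma}

\begin{proof}
All the digits of $-1\in\Z_{p^s}$ are $p-1$, and the digits of $-1-u$ are
$p-1-u_i$.  Since \eqref{eq:gray} is linear in the digits, we get
$\Phi_s(-\one)-\Phi_s(\uu)=\Phi_s(-\one-\uu)$.  As $\one\in\C$, the map
$\uu\mapsto-\one-\uu$ permutes $\C$.
\end{proof}

\section{The main result for odd primes}\label{sec:main}

The second assertion of the next theorem is \cite[Theorem 5.1]{Bhunia}.

\begin{theorem}\label{thm:main}
For every odd prime $p$ and all $t_1,t_2\geq1$, the code $H_p^{t_1,t_2}$ is not
centrally symmetric.  Hence, it is not equivalent to any $\Z_{p^s}$-linear GH
code, for any $s\geq1$.
\end{theorem}

\begin{proof}
Both \eqref{eq:step1} and \eqref{eq:step2} contain every old column with a zero
appended.  Hence, $A_p^{t_1,t_2}$ has four columns whose first two rows are
$$
\left(\begin{array}{cc|cc}
1&1&p&p\\
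0&1&1&p-1
\end{array}\right)
$$
and whose other rows are zero.  Take any combination of the rows of
$A_p^{t_1,t_2}$.  Let $\varepsilon$ and $a+pb$ be the coefficients of the first
two rows, where $\varepsilon,a,b\in\{0,\dots,p-1\}$ are arbitrary.  Its entries
at these four columns are
$$
\varepsilon,\quad \varepsilon+a\ \in\Z_p
\qquad\text{and}\qquad
a+p(\varepsilon+b),\quad -a+p(\varepsilon+a-b)\ \in\Z_{p^2}.
$$
The first two entries and the top digits of the last two are coordinates of the
Gray image.  Call them $x_1,\dots,x_4$.  Put $\delta=0$ if $a=0$, and
$\delta=1$ otherwise.  Since $-a=(p\delta-a)-p\delta$ and
$0\leq p\delta-a\leq p-1$, we have, in $\Z_p$,
$$
x_1=\varepsilon,\qquad x_2=\varepsilon+a,\qquad x_3=\varepsilon+b,\qquad
x_4=\varepsilon+a-b-\delta .
$$
Thus, the linear map $L(\xx)=(x_2-x_1,\ x_1+x_2-x_3-x_4)$ sends this codeword
to $(a,\delta)$, and it sends $H_p^{t_1,t_2}$ onto
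$$
T=\{(0,0)\}\cup\{(a,1):\ a\neq0\}\subseteq\Z_p^2 .
$$

Suppose that $\ww-T=T$, with $\ww=(w_1,w_2)$.  The $p-1\geq2$ points
$\ww-(a,1)$ with $a\neq0$ lie in $T$ and share their second entry.  So this
entry is $1$, and $w_2=2$.  But $\ww=\ww-(0,0)$ also lies in $T$, so
$w_2\in\{0,1\}$.  This is impossible for odd $p$.  Hence, $T$ is not centrally
symmetric, and neither is $H_p^{t_1,t_2}$, by Lemma \ref{lem:affine}.  The
second assertion follows from Lemmas \ref{lem:affine} and \ref{lem:centre}.
\end{proof}

\begin{example}
Let $p=3$ and $\varepsilon=0$.  As $a+3b$ runs from $0$ to $8$, the words
$x_1x_2x_3x_4$ are
$$
0000,\ 0100,\ 0201,\ 0012,\ 0112,\ 0210,\ 0021,\ 0121,\ 0222 .
$$
Their images under $L$ form the triangle $T=\{(0,0),(1,1),(2,1)\}$.
\end{example}

The proof of the main theorem is now complete.  As a complement, we show that
the conclusion does not depend on the recursive construction of
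$H_p^{t_1,t_2}$.

\begin{proposition}\label{prop:general}
Let $p$ be odd, and let $\cH\subseteq\Z_p^{\alpha_1}\times\Z_{p^2}^{\alpha_2}$,
with $\alpha_1\neq0$, be any additive code such that $H=\Phi(\cH)$ is a
nonlinear GH code.  Then, $H$ is not centrally symmetric.  Hence, it is not
equivalent to the Gray image of any $\Z_{p^s}$-additive code containing $\one$.
\end{proposition}

\begin{proof}
The difference of two codewords of $H$ is constant or takes all $p\geq3$
values.  So, if it takes at most two values and vanishes at the first
coordinate, then it is zero.

Suppose that $\ww-H=H$.  As $\zero\in H$, we have $\ww=\Phi(\vv)$ for some
$\vv\in\cH$.  For $\uu\in\cH$, let $d_j(\uu)\in\{0,\dots,p-1\}$ be the lower
digit of its $j$th coordinate over $\Z_{p^2}$.  Consider the difference of the
codewords $\Phi(\vv)-\Phi(\uu)$ and $\Phi(\vv-\uu)$.  It is zero on the first
$\alpha_1$ coordinates.  On the $p$ coordinates which come from $j$, it is the
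borrow of the subtraction, that is, $1$ if $d_j(\uu)>d_j(\vv)$ and $0$
otherwise.  Hence, it is zero, and $d_j(\uu)\leq d_j(\vv)$ for all $\uu$ and
$j$.

Taking for $\uu$ the multiples of $\vv$, we get $d_j(\vv)\in\{0,p-1\}$.  Then,
the codeword $\Phi(p\vv)$ has entries in $\{0,p-1\}$ and first entry $0$, so it
is zero.  Thus, $d_j(\vv)=0$ for all $j$, and $d_j(\uu)=0$ for all $\uu$ and
$j$.  It follows that $\Phi$ is additive on $\cH$, so $H$ is linear, a
contradiction.  The last assertion follows from Lemmas \ref{lem:affine} and
\ref{lem:centre}.
\end{proof}

\section{The binary case}\label{sec:binary}

Now let $p=2$.  Every binary code is centrally symmetric, with $\ww=\zero$, but
Lemma \ref{lem:centre} still shows that $\Phi_s(-\one)$ lies in the kernel of
$\bH_2^{r_1,\dots,r_s}$.  We use this to reprove \cite[Theorem 6.3]{Bhunia}.
The invariant is modelled on Sylvester's doubling construction, whose codewords
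have the forms $(\xx,\xx)$ and $(\xx,\xx+\one)$.

\begin{definition}\label{def:split}
A binary code $C$ containing $\zero$ \emph{splits} if there is a map $\iota$
from the set of coordinates to itself such that, for each $\xx\in C$, the sum
$\Delta(\xx)=x_{\iota(i)}+x_i$ does not depend on $i$, and $\Delta(\ww)=1$ for
some $\ww\in\K(C)\subseteq C$.
\end{definition}

This property is preserved by equivalence between codes containing $\zero$.
For permutations, this is clear.  If $\zero\in\yy+C$, then $\yy\in C$, so each
word of $\yy+C$ is a sum of two words of $C$.  Moreover, $\K(\yy+C)=\K(C)$.
Hence, the same $\iota$ and $\ww$ work for $\yy+C$.

Below, $\langle\cdot,\cdot\rangle$ is the standard inner product, and an
overline on a scalar or a vector denotes reduction modulo $2$.

\begin{lemma}\label{lem:split}
Every code $\bH_2^{r_1,\dots,r_s}$ of length at least $2$ splits.
\end{lemma}

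\begin{proof}
If $s=1$, the code is linear.  Let $\iota$ change the second entry of each
column, and let $\ww$ be the second row.

If $s\geq2$, the coordinates are the pairs $(z,h)$ with $z$ in
\eqref{eq:columns} and $h\in\Z_2^{s-1}$.  The codeword with coefficient vector
$\lambda$ has the entry $\phi_s(u)_h$ at $(z,h)$, where
$u=\langle\lambda,z\rangle$.  Let $\iota$ multiply all the entries of $z$ but
the first by $1+2^{s-1}$, and replace $h_0$ by $h_0+1$.  The first operation
turns $u$ into $u+2^{s-1}(u-\lambda_1)$, so it adds
$u_0+\overline{\lambda_1}$ to the entry.  The second adds $u_0$.  Hence,
$\Delta=\overline{\lambda_1}$ at every coordinate.  The kernel vector
$\ww=\Phi_s(-\one)$ has $\lambda_1=-1$, so $\Delta(\ww)=1$.
\end{proof}

Let $\tau(u)$ be the top digit of $u\in\Z_4$.  Checking the four values gives
\begin{equation}\label{eq:tau}
\phi_2(u)_h=\tau\bigl((-1)^hu\bigr),\qquad \tau(1+u)=\tau(-u),\qquad
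\tau(u+v)=\tau(u)+\tau(v)+\overline{u}\,\overline{v}.
\end{equation}
For $\lambda,x\in\Z_4^{t_1}$, put
$f_\lambda(x)=\tau(\langle\lambda,x\rangle)$, so that
$f_\lambda(x)=f_x(\lambda)$.  The next lemma is due to Krotov and Villanueva.
We verify it in the present notation.

\begin{lemma}[\cite{KV}]\label{lem:model}
With a suitable labelling of its coordinates, $H_2^{t_1,t_2}$ consists of the
functions
\begin{equation}\label{eq:model}
(x,c)\mapsto\varepsilon+f_\lambda(x)+\langle\eta,c\rangle
\end{equation}
on $\Z_4^{t_1}\times\Z_2^{t_2-1}$, where $\varepsilon\in\Z_2$,
$\lambda\in\Z_4^{t_1}$ and $\eta\in\Z_2^{t_2-1}$.  If $t_2\geq2$, it is
equivalent to $\bH_2^{t_1+1,t_2-2}$.
\end{lemma}

\begin{proof}
The binary columns of $A_2^{t_1,t_2}$ are the vectors $(1,a,c)$ with
$a\in\Z_2^{t_1}$ and $c\in\Z_2^{t_2-1}$.  The other columns are the vectors
$(2,x,2c)$, with one $x$ from each pair of opposite vectors of order $4$ in
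$\Z_4^{t_1}$.  This follows by induction from \eqref{eq:step1} and
\eqref{eq:step2}, because a vector of order $4$ in $\Z_4^{m+1}$ is either
$\pm(2a,1)$, or $(x,e)$ with $x\in\Z_4^m$ of order $4$.  Give the label
$(2a,c)$ to the column $(1,a,c)$, and the labels $((-1)^hx,c)$ to the two
coordinates which come from $(2,x,2c)$.  By \eqref{eq:tau}, the codeword with
coefficients $(\varepsilon,\lambda,\eta)$ is then \eqref{eq:model}.

In $\bH_2^{t_1+1,t_2-2}$, label the coordinate $h$ of the column $(1,z,2c)$ by
$(x,c,h)$, where $x=(-1)^hz$.  The codeword with coefficients
$(\nu,\lambda,\eta)$ has the entry
$\tau((-1)^h\nu+\langle\lambda,x\rangle)+\langle\eta,c\rangle$ there.  By
\eqref{eq:tau}, the first term is $\varepsilon+f_\lambda(x)$ if
$\nu=2\varepsilon$, and $\varepsilon+h+f_{-\lambda}(x)$ if
$\nu=2\varepsilon+1$.  So the codewords are exactly the functions
\eqref{eq:model}, with $(c,h)$ in place of $c$.
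\end{proof}

\begin{theorem}[\cite{Bhunia}]\label{thm:binary}
For $t_1\geq2$ and $t_2\geq1$, the code $H_2^{t_1,t_2}$ is equivalent to some
code $\bH_2^{r_1,\dots,r_s}$ exactly when $t_2\geq2$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:split} and \ref{lem:model}, it suffices to show that
$H=H_2^{t_1,1}$ does not split.  We first recover a known fact about its kernel
\cite{PRV}:
\begin{equation}\label{eq:kernel}
\text{if } f_\kappa+f_\lambda\in H \text{ for all }\lambda,
\text{ then } \overline{\kappa}=\zero .
\end{equation}
If $\overline{\kappa}\neq\zero$, then, as $t_1\geq2$, we can take
$\overline{\lambda}$ linearly independent of $\overline{\kappa}$.  By
\eqref{eq:tau}, $f_\kappa+f_\lambda$ and $f_{\kappa+\lambda}$ differ by
$\langle\overline{\kappa},\overline{x}\rangle
\langle\overline{\lambda},\overline{x}\rangle$, hence in exactly a quarter of
the coordinates.  Since $H$ is a Hadamard code \cite{Construction,KV}, its
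distinct codewords differ in at least half of them.  This proves
\eqref{eq:kernel}.

Suppose that $\iota$ and $\ww$ are as in Definition \ref{def:split}, and put
$y=\iota(\zero)$.  Computing $\Delta$ at the coordinate $\zero$ gives
$\Delta(\varepsilon+f_\lambda)=f_\lambda(y)$.  Hence,
$f_\lambda(y)+f_\lambda(x)=f_\lambda(\iota(x))$ for all $\lambda$ and $x$.  By
symmetry, $f_y+f_x=f_{\iota(x)}\in H$ for all $x$, so $\overline{y}=\zero$ by
\eqref{eq:kernel}.  Write $\ww=\varepsilon+f_\kappa$.  As $\ww$ and $\one$ lie
in $\K(H)$, \eqref{eq:kernel} also gives $\overline{\kappa}=\zero$.  Then,
$\langle\kappa,y\rangle=0$ in $\Z_4$, and $\Delta(\ww)=f_\kappa(y)=0$, a
contradiction.
\end{proof}

\section{Conclusions and further research}\label{sec:conclusions}

For odd $p$, central symmetry alone separates the codes $H_p^{t_1,t_2}$ from
the $\Z_{p^s}$-linear GH codes.  By Lemma \ref{lem:affine}, the separation
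persists if monomial maps are replaced by arbitrary linear maps.  For $p=2$,
the splitting property takes over this role.  Our arguments do not give the
rank formulas of \cite{Bhunia}, which have their own interest.

The last section of \cite{Bhunia} raises the problem of comparing, for odd $p$,
all the nonlinear GH codes coming from $\Z_p\Z_{p^2}$-additive codes with
$\alpha_1\neq0$ with the Gray images of all $\Z_{p^s}$-additive codes.
Proposition \ref{prop:general} solves it whenever the $\Z_{p^s}$-additive code
contains $\one$.  We have not treated the codes which do not contain this
vector.

\end{document}
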